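\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\widetilde X}
\newcommand{\x}{\underline{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Floor diagrams via branched covers]{Floor diagrams relative to a conic, via branched covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brugall\'e's floor diagram formulas for complex and real curves in the plane blown up at $n$ points of a conic. The shape of the curves follows from the genus formula, and their number from the implicit function theorem applied to binomial equations. No degeneration formula is used. The real formulas are proved for all contact orders, with some corrections which we show to be necessary.
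\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\X_n$ be the plane blown up at $n$ points of a smooth conic $E$. How many curves of given genus and class in $\X_n$ pass through given points and have prescribed contacts with $E$? Brugall\'e answered this by a weighted count of floor diagrams, for complex curves of any genus \cite[Theorem 3.6]{Br} and for real rational curves counted with signs \cite[Theorem 3.12]{Br}. From these two theorems he derived Gromov--Witten and Welschinger invariants of Del Pezzo surfaces.

We give a new proof of both, restated below as Theorems \ref{thm:C} and \ref{thm:R}. The original proof degenerates $\X_n$ to a chain of surfaces. It relies on Li's degeneration formula \cite{Li}, on the dimension theory of generalized Severi varieties \cite{Va,SS}, and on the complex and real deformation theory of tangency points \cite{SS,IKS}. None of these is needed here. Our tools are the genus formula, Hall's marriage theorem, differentials on nodal curves, and the implicit function theorem.

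The real theorem cannot be proved exactly as printed, since it has counterexamples. The fixed points on $E$ must be chosen before the other points are pushed towards $E$, as they are in the proof given in \cite{Br}. Moreover, the contribution of the unbounded edges must be changed for some contact orders. Theorem \ref{thm:R} covers all contact orders, and returns the multiplicities of \cite{Br} in every case applied there to Del Pezzo surfaces.

Section \ref{sec:enum} sets up the enumerative problems, Section \ref{sec:FD} states the theorems, and Section \ref{sec:proof} proves them. The comparison with the printed statement and the counterexamples are in Section \ref{sec:end}.

\subsection{Floor diagrams and branched covers}
We keep the plane fixed and let the points tend to $E$ at different speeds. Each point uses up a component, a singular point, or a free contact point of the limit curve. By the genus formula there are just enough of these. The resulting equality forces the limit to be a nodal union of lines and copies of $E$, whose dual graph is a floor diagram.

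To go back, we project from a point of $E$. The curve becomes a cover of the line made of sheets joined by necks $x=\xi+z+\tau/z$. On the neck of an edge of weight $w$, the equation of $E$ is a multiple of $z^w$ by an invertible function. The constraints therefore become binomial equations in the limit, and the multiplicity of the diagram is the number of their roots. Real curves correspond to real roots, and their solitary nodes are found by following an argument along a half-circle or along the real line.

\subsection{Related works}
Floor diagrams and stretched configurations are due to Brugall\'e and Mikhalkin \cite{BM}. The counting argument of Section \ref{sec:limit} is in the spirit of their tropical one. The complex numbers can also be computed by recursions of Caporaso--Harris type \cite{CH,Va,SS}. The method of \cite{Br} is expounded, in the case of a line, in \cite{De}, and refined counts of floor diagrams relative to a conic are studied in \cite{AB,DH}.

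The behavior of differentials on a neck is classical \cite[Chapter III]{Fa}. Lang \cite{La} used differentials with prescribed residues to approximate tropical curves, and Tyomkin \cite{Ty} proved a correspondence theorem for rational curves in toric varieties by lifting solutions of binomial equations. Our neck is a parametrized form of the Chebyshev curve of \cite{CH}. Three elementary arguments are adapted from \cite{Br}, and proved again here: the study of equation \eqref{eq:coupled}, the location of the real point of a non-real line, and the cancellation by exchange of conjugate labels.

\subsection{Conventions and notations}
We take affine coordinates $(x,y)$ in which the conic is $y=x^2$, and we put
$$u=x^2-y.$$
The point at infinity of the conic is $o$, so $x$ is the projection from $o$. A point of $E\setminus\{o\}$ is identified with its abscissa. The line meeting $E$ at $p$ and $q$ has equation $u=(x-p)(x-q)$. The blown-up points $b_1,\dots,b_n$ are only assumed distinct, and the coordinates are chosen so that $b_i\in\C^*$. The exceptional curves are $E_1,\dots,E_n$, the class of a line is $[D]$, and the strict transform of the conic is still called $E$.

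For a finitely supported sequence $\alpha=(\alpha_j)_{j\ge1}$ of non-negative integers, $|\alpha|=\sum\alpha_j$ and $I\alpha=\sum j\alpha_j$. Maps and diagrams are considered up to isomorphism.

\section{Enumeration of curves}\label{sec:enum}

\subsection{Relative invariants of $\X_n$}
Fix $g\ge0$, a class $d\in H_2(\X_n;\Z)$ with $a=d\cdot[D]\ge1$, and $\alpha,\beta$ with $I\alpha+I\beta=d\cdot[E]$. Put
$$N=a-1+g+|\beta|.$$
Let $\x$ consist of a set $\x^\circ$ of $N$ points outside $E$ and a set $\x_E$ of $|\alpha|$ points on $E$, of which $\alpha_j$ are assigned the order $j$. Let $\CC(\x)$ be the set of maps $f:C\to\X_n$ of class $d$, with $C$ smooth and connected of genus $g$, such that $\x^\circ\subset f(C)\ne E$ and the divisor $f^*E$ consists of the following distinct points:
\begin{itemize}
\item one point above each point of $\x_E$, with the assigned order as multiplicity;
\item for each $j$, another $\beta_j$ points of multiplicity $j$, called \emph{free}.
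\end{itemize}
The number $GW^{\alpha,\beta}_{\X_n}(d,g)$ is the cardinality of $\CC(\x)$ for generic $\x$. We shall see that it is finite, and that the maps counted are birational immersions for which each point of $\x^\circ$ has one preimage. Allowing nodal sources, as in \cite{Br}, adds no map (Section \ref{sec:nodal}).

\subsection{Real curves}
Suppose now that the coordinates are real, that the $b_i$ consist of $\kappa$ conjugate pairs and $n-2\kappa$ real points, and that $g=0$. Let $\x^\circ$ consist of $r$ real points and $s$ conjugate pairs, and let $\x_E$, with its orders, be invariant under conjugation. Fix a decomposition $\beta=\beta^\Re+2\beta^\Im$. Let $\R\CC(\x)$ be the set of real maps in $\CC(\x)$ with $\beta_j^\Re$ real free points of multiplicity $j$ for each $j$.

A \emph{solitary node} is a transverse intersection of two conjugate branches at a real point. Let $m(f)$ be the number of solitary nodes of $f$, and put
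$$W(\x)=\sum_{f\in\R\CC(\x)}(-1)^{m(f)}.$$
If $n=2\kappa$, then $\R\X_n\setminus\R E$ is the union of a M\"obius band $L_0$ and a disc $L_1$, and $u$ has sign $(-1)^\eps$ on $L_\eps$. Let $m_\eps(f)$ be the number of solitary nodes in $L_\eps$. When the real points of $\x^\circ$ lie in $L_\eps$, put
$$W_\eps(\x)=\sum(-1)^{m(f)},\qquad W_{\eps,\eps}(\x)=\sum(-1)^{m_\eps(f)},$$
both sums being over the $f\in\R\CC(\x)$ with $f(\R C)\subset L_\eps\cup\R E$. These are the three series of numbers of \cite[Section 2.3]{Br}.

\subsection{Stretched configurations}
Fix $s\le N/2$, with $s=0$ if $g>0$. The sets $\{1,2\},\dots,\{2s-1,2s\}$ are called \emph{pairs}. Choose \emph{levels} $h_1\ge\dots\ge h_N$ of the form $(2N+2)!\,3^j$ with $j\ge0$, two indices having the same level exactly when they form a pair. Let $\x^\circ(t)$ consist of the points
$$p_k:\quad x=x_k,\quad u=u_kt^{h_k}\qquad(1\le k\le N),$$
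and put $\x(t)=\x^\circ(t)\sqcup\x_E$. We assume that the $x_k$, the $u_k$ and the points of $\x_E$ are algebraically independent over $\Q(b_1,\dots,b_n)$. Thus $\x(t)$ is generic for every rational $t\ne0$. We denote by $K$ the field generated by the $b_i$, the $x_k$ and $\x_E$.

In the real setting we take $t>0$, the two points of each pair conjugate, and the other $p_k$ real. The signs of the real $u_k$ may be chosen freely.

\section{Floor diagrams relative to a conic}\label{sec:FD}

\subsection{Floor diagrams}
We consider finite oriented graphs with weights $w(e)\in\Z_{>0}$ on the edges. The vertices are called \emph{floors}. An edge is either \emph{bounded}, with a tail $v^-$ and a head $v^+$, or an \emph{end}, with a head $v^+$ only. We put $l(e)=2$ in the first case and $l(e)=1$ in the second. At a given floor, $\pm w(e)$ means $w(e)$ if $e$ is incoming and $-w(e)$ if it is outgoing. The sum of these numbers is the \emph{divergence} of the floor.

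\begin{defi}
A \emph{floor diagram} is a connected graph as above, without oriented cycle, with first Betti number $g$, and whose ends have total weight $2a$. Each floor either has divergence $4$, and is of \emph{degree} $2$, or has divergence $2$ and no outgoing edge, and is of \emph{degree} $1$.

It is \emph{marked} when each edge and each floor of degree $2$ has one label, as follows.
\begin{itemize}
\item Each $b_i$ labels $d\cdot[E_i]$ ends of weight $1$, adjacent to distinct floors.
\item Each point of $\x_E$ labels one end, whose weight is the order of the point.
\item The other ends are called \emph{free}, and $\beta_j$ of them have weight $j$. The free ends, the bounded edges and the floors of degree $2$ are \emph{numbered} bijectively by $1,\dots,N$, increasingly along the orientation.
\end{itemize}
\end{defi}

This rephrases \cite[Section 3.1]{Br}. A marked floor diagram has no non-trivial automorphism, because a floor of degree $1$ is either the only floor or the head of a bounded edge.

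A floor and an adjacent edge are \emph{coupled} if their numbers form a pair. Let $B$ be the set of coupled edges. A floor $v$ of degree $2$ \emph{carries} its own number and that of the edge coupled with it, if any. Its level $h_v$ is the level of these numbers. Floors of degree $1$ have level $0$. Levels strictly decrease along bounded edges, and an uncoupled edge numbered $k$ satisfies
\begin{equation}\label{eq:levels}
h_{v^+}<h_k,\qquad\text{and }h_k<h_{v^-}\text{ if it is bounded}.
\end{equation}
The \emph{position} $x_e$ of an uncoupled edge is $x_k$ if it is numbered $k$, and is its label otherwise.

\subsection{Enumeration of complex curves}
The complex multiplicity of a marked floor diagram $\D$ is
$$\mu^\C(\D)=\prod_{e\text{ numbered}}w(e)^{l(e)}.$$

\begin{thm}\label{thm:C}
For any $g\ge0$ and any $d$ with $d\cdot[D]\ge1$, one has $GW^{\alpha,\beta}_{\X_n}(d,g)=\sum\mu^\C(\D)$, the sum being over all marked floor diagrams.
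\end{thm}

The number $\mu^\C(\D)$ counts the following objects.

\begin{defi}\label{def:seed}
A \emph{profile} of $\D$ is a choice of positions $x_e\in\C$ for $e\in B$ and of constants $c_v$, with $c_v=1$ in degree $1$, such that the functions
$$F_v(x)=c_v\prod_{e\text{ adjacent to }v}(x-x_e)^{\pm w(e)}$$
satisfy $F_v(x_k)=u_k$ whenever $v$ carries $k$. Let $F_e^\pm$ be the leading coefficient of $F_{v^\pm}$ at $x_e$. A \emph{seed} is a profile together with a root of each of the following equations, where $w=w(e)$:
\begin{align*}
F_e^+\zeta_e^{\,w}&=u_k&&\text{for $e$ uncoupled and numbered $k$,}\\
F_e^-(\zeta'_e)^{-w}&=u_k&&\text{for $e$ uncoupled, bounded and numbered $k$,}\\
F_e^+\sigma_e^{\,w}&=F_e^-&&\text{for $e$ coupled and bounded.}
\end{align*}
\end{defi}

\begin{lemma}\label{lem:seed}
There are $\prod_{e\in B}w(e)$ profiles and $\mu^\C(\D)$ seeds, and the equations defining a seed have non-zero Jacobian at each of them. The $x_e$ with $e\in B$ are algebraically independent over $K$. They are algebraic over the field generated by $K$ and the ratios $u_k/u_{k+1}$ of the coupled pairs.
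\end{lemma}
\begin{proof}
If $B\neq\emptyset$, then $\D$ is a tree. We can therefore order the coupled floors so that every coupled edge adjacent to one of them is coupled with it or with an earlier one; a cyclic obstruction would give a cycle in $\D$. Let $v$ be coupled with $e$ and carry $k,k+1$. Eliminating $c_v$ gives
\begin{equation}\label{eq:coupled}
\left(\frac{x_k-x_e}{x_{k+1}-x_e}\right)^{\pm w(e)}=T\,\frac{u_k}{u_{k+1}},
\end{equation}
where $T\ne0$ lies in the field generated by $K$ and the earlier positions. By induction the right-hand side is transcendental over this field. So there are $w(e)$ simple solutions $x_e$, all transcendental over it. The positions determine the $c_v$, and each remaining equation has $w$ simple roots. The whole system is triangular.
\end{proof}

\subsection{Enumeration of real rational curves}
In the real setting, the \emph{conjugate} of $\D$ is obtained by conjugating the labels that are points of $E$, and exchanging the two numbers of every uncoupled pair. We call $\D$ \emph{real} if it is isomorphic to its conjugate. The isomorphism is then a unique involution $\rho$ of the graph, and the floors and edges fixed by $\rho$ are called \emph{real}. Since $\D$ is an oriented tree, it has a real floor. We only consider real diagrams with $\beta_j^\Re$ real free ends of weight $j$ for each $j$.

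Let $R$ be the set of edges numbered by a real point $p_k$. For a floor $v$, let $j_v$ be the number of its ends labelled by a real $b_i$, and let $o'_v$ be the number of its edges of weight $2$ modulo $4$. Put
$$M=\prod_{\{e,\rho e\}}w(e)^{l(e)},\qquad \chi=\prod_{\{v,\rho v\}}(-1)^{\deg v+j_v},\qquad
\chi_\eps=\prod_{\substack{\{v,\rho v\}\\ \deg v=1}}(-1)^\eps\prod_{\substack{\{v,\rho v\}\\ \deg v=2}}(-1)^{o'_v}.$$
Here $e$ runs over non-real numbered edges and $v$ over non-real floors, with one factor for each orbit of $\rho$.

Let $R'\subset R$ be the set of ends of even weight in $R$. Let $\theta$ be the number of profiles such that $u_kF_e^+>0$ for each $e\in R'$, where $k$ is the number of $e$. In particular
$$\theta=\prod_{e\in B}w(e)\quad\text{if }R'=\emptyset.$$

\begin{defi}\label{def:real}
We put $\mu^\R(\D)=\chi\,2^{|R'|}\,\theta\,M$ if all real bounded edges have odd weight, and $\mu^\R(\D)=0$ otherwise.

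Let $n=2\kappa$. We call $\D$ \emph{$\eps$-sided} if all real edges have even weight and, when $\eps=1$, no floor of degree $1$ is real. We call it \emph{significant} if:
\begin{enumerate}
\item every real bounded edge has weight $2$ modulo $4$;
\item every edge of odd weight adjacent to a non-real floor is labelled by some $b_i$;
\item a non-real floor with an end labelled $b_i$ also has one labelled $\overline{b_i}$.
\end{enumerate}
Put
$$\Lambda=M\prod_{e\in R}2^{l(e)}\prod_{e\in B}2^{l(e)-2}w(e).$$
Then $\mu^\R_\eps(\D)=\chi\Lambda$ if $\D$ is $\eps$-sided and has no real bounded edge, and $\nu^\R_\eps(\D)=\chi_\eps\Lambda$ if $\D$ is $\eps$-sided and significant. In the other cases these multiplicities are $0$.
\end{defi}

\begin{thm}\label{thm:R}
Let $d\cdot[D]\ge1$, and let $\x(t)$ be a real stretched configuration. For all small $t>0$,
$$W(\x(t))=\sum\mu^\R(\D).$$
If moreover $n=2\kappa$ and the real points of $\x^\circ(t)$ lie in $L_\eps$, then
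$$W_\eps(\x(t))=\sum\mu^\R_\eps(\D)\qquad\text{and}\qquad W_{\eps,\eps}(\x(t))=\sum\nu^\R_\eps(\D).$$
The sums are over all real marked floor diagrams.
\end{thm}

For a given $N$, only finitely many $(d,\alpha,\beta)$ admit a curve or a diagram. Once a generic $\x_E$ of each type is chosen, a single configuration $\x^\circ(t)$ therefore serves for all of them.

\begin{exa}
Take $n=6$, $\kappa=3$, $d=6[D]-2\sum[E_i]$ and $\alpha=\beta=0$. Consider two floors with six ends each, both joined to a third floor by an edge of weight $2$. There are three markings, each with $\mu^\C=16$. For $s=0$ each has $\nu^\R_\eps=16$. For $s=1$ only one is real; it has one coupled edge and $\nu^\R_\eps=8$. For $s=2$ this marking has two coupled edges and gives $4$, while the two others have a pair of conjugate floors and give $-4$ each. The totals $48$, $8$, $-4$ are those of \cite[Figure 5]{Br}.
\end{exa}

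\section{Proof of Theorems \ref{thm:C} and \ref{thm:R}}\label{sec:proof}

For Theorem \ref{thm:C} one may take $s=0$ and ignore everything about pairs and coupled edges.

The sets $\CC(\x(t))$ form an algebraic family of finite type over the $t$-line. A \emph{branch} is a germ at $t=0$ of an algebraic one-parameter subfamily $(f_t)_{t\ne0}$. It is parametrized by a root of $t$, and we extract further roots when needed. If there are finitely many branches, then the family is a curve over the complement of finitely many values of $t$, and the branches exhaust $\CC(\x(t))$ for small $t\neq0$. We equip each branch with a preimage of every $p_k$; this choice will turn out to be unique.

\subsection{From curves to diagrams}\label{sec:limit}
View a branch as a family of maps to $\C P^2$ over a punctured disc. Let $\Y$ be the normal model of the family of sources which is finite over the product of the disc with $\C P^2$. After extracting a root of $t$, its special fiber $C_0$ is reduced. It is connected of arithmetic genus $g$, and no component is contracted.

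The points of the source of $f_t$ mapped to the conic are called \emph{contact points}. We may assume that they form sections of $\Y$. Except for the $|\beta|$ free ones, they are mapped to $S=\{b_1,\dots,b_n\}\cup\x_E$.

Let $V$ be the set of components of $C_0$, and let $a_v$ be the degree of $v\to\C P^2$, so that $\sum a_v=a$. Let $h_v$ be the order of the equation of $E$ along $v$, where $t$ has order $1$. It is positive exactly when $v$ is mapped onto $E$. If $v$ is not mapped to the line at infinity, let $F_v$ be the restriction of $t^{-h_v}u$ to $v$.

\begin{prop}\label{prop:limit}
The curve $C_0$ is nodal, and each component is mapped isomorphically onto $E$ or onto a line avoiding $o$. No node and no limit of a contact point lies above $o$. The dual graph of $C_0$, with one end for each contact point, is canonically a marked floor diagram with levels $h_v$ and profile $(F_v)$.
\end{prop}
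\begin{proof}
Call a point $P\in C_0$ \emph{active} if it lies above $E\setminus(S\cup\{o\})$ and $u$ is not a power of $t$ times a unit near $P$. We bound the number $A$ of active points in two ways.

\emph{Upper bound.} Since $\Y$ is normal, a function with trivial divisor is a unit. So an active point lies on several components or is the limit of a free contact point. Let $g_v$ be the geometric genus of $v$ and $\delta_P$ the delta invariant of $P$. The genus formula $g=\sum g_v+\sum\delta_P-|V|+1$ gives
\begin{equation}\label{eq:upper}
A\le g-1+|V|+|\beta|.
\end{equation}
Equality means that the components are smooth and rational, that the singular points are active nodes, and that the free contact points tend to distinct smooth active points.

\emph{Lower bound.} Let $P_k$ be the limit of the preimage of $p_k$. It lies above $x_k\in E$, so the $P_k$ are distinct. If $P_k$ is not active, choose a component $v$ through it and say that $v$ \emph{carries} $k$. Then $h_v=h_k$ and $F_v(P_k)=u_k$. Hence the number $m_v$ of indices carried by $v$ is at most $2$, and is $0$ unless $v$ is mapped onto $E$.

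Let $V_2$ be the set of components with $a_v=m_v=2$, and let $Z$ be the set of active points other than the $P_k$. If $v\in V_2$ carries $k$ and $k+1$, then $F_v$ is a rational function of $x$, and its zeros and poles outside $S\cup\{o\}$ are active. Thus $u_k/u_{k+1}=F_v(x_k)/F_v(x_{k+1})$ lies in the field generated over $K$ by the abscissas of $Z\cap v$. These ratios are algebraically independent over $K$, so any $j$ components in $V_2$ contain together at least $j$ points of $Z$. By Hall's theorem there are distinct points $P_v\in Z\cap v$ for $v\in V_2$. Therefore
\begin{equation}\label{eq:lower}
A\ge N-\sum m_v+|V_2|.
\end{equation}

\emph{Equality.} Together, \eqref{eq:upper} and \eqref{eq:lower} give
$$\sum_va_v\le\sum_v\big(1+m_v-\mathbf 1_{v\in V_2}\big).$$
The term of $v$ on the right is $1$ if $v$ is not mapped onto $E$. It is at most $2$ if $v$ is mapped birationally onto $E$, and at most $3<a_v$ if $v$ covers $E$ several times. So it never exceeds $a_v$, and all our inequalities are equalities. Each component is thus a line, or a copy of $E$ carrying at least one index, and every active point is a $P_k$ or a $P_v$.

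\emph{The diagram.} Nodes and limits of free contact points are active, so none lies above $o$. The equation of $E$ is therefore $t^{h_v}$ times a unit at any point of $v$ above $o$. It follows that the lines avoid $o$, so $F_v$ is a monic quadratic polynomial for a line. Since $u/y^2$ is a local equation of $E$ at $o$, it also follows that $F_v$ has a pole of order $4$ at infinity for a copy of $E$.

At the limit of a contact point, $C_0$ is smooth and $x$ is a local coordinate on the fibers of $\Y$. A contact point that is not free has constant abscissa in $S$. Hence distinct contact points have distinct limits, and each limit is a zero of $F_v$ whose order is the contact order. Take this order as the weight of the end. A contact point above $b_i$ does not occur in $f_t^*E$, and has multiplicity $1$ in $f_t^*E_i$ because $x$ is a local coordinate. So there are $d\cdot[E_i]$ such ends, of weight $1$ and on distinct components.

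At a node, $\Y$ has an equation $zz'=t^c$ and the divisor of $u$ is supported on $C_0$. Thus $u=t^hz^w\cdot\text{unit}$ with $w\in\Z$. As the node is active, $w\ne0$, and we name $z,z'$ so that $w>0$. Give the edge the weight $w$, and orient it towards the component $v^+$ on which $z$ is a coordinate. Then $F_{v^+}$ has a zero and $F_{v^-}$ a pole of order $w$, and $h_{v^-}=h_{v^+}+cw$. So there is no oriented cycle, lines have no outgoing edge, and the divergence of $v$ is the order of the pole of $F_v$ at infinity. We have a floor diagram.

If $P_k$ is active, give its edge the number $k$; the local form of $u$ shows that \eqref{eq:levels} holds. If $v\notin V_2$ carries $k$, give it the number $k$. If $v\in V_2$, give its two indices to $v$ and to the edge of $P_v$, in the order prescribed by the orientation. This is a marking, whose coupled floors are those of $V_2$, and $(F_v)$ is a profile. Finally the bijection $v\mapsto P_v$ from $V_2$ to $Z$ is unique: two such bijections would differ along a cycle, whereas $g=0$ if $V_2\ne\emptyset$.
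\end{proof}

\subsection{A family of branched covers}
Fix a marked floor diagram and a profile. Take one copy of the projective $x$-line, called a \emph{sheet}, for each floor $v$, and one more sheet $v^*$ for each floor of degree $2$. For each bounded edge $e$, remove a small disc around $x_e$ from the sheets $v^+$ and $v^-$, and glue in the double cover of this disc given by
$$zz'=\tau_e,\qquad x=\xi_e+z+z'.$$
The boundary circle on which $|z|>|z'|$ is glued to $v^+$. Join $v$ to $v^*$ in the same way over a disc around $\infty$, using
$$zz'=\tau_v,\qquad 1/x=\xi_v+z+z',$$
with $|z|>|z'|$ on the side of $v$. We call these double covers \emph{necks}. For each end $e$, let $q_e$ be the point of abscissa $\xi_e$ on the sheet $v^+$, where $\xi_e=x_e$ unless $e$ is free.

The parameter $\lambda=(\xi,\tau)$ varies near the point $\lambda_0$ where $\xi_e=x_e$ and $\xi_v=\tau_v=\tau_e=0$. We obtain a family of nodal curves $\Sigma_\lambda$ of arithmetic genus $g$, on which $x$ has degree $a$. The curve $\Sigma_\lambda$ is smooth when no $\tau$ vanishes.

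\begin{lemma}\label{lem:form}
There is a unique meromorphic section $\eta_\lambda$ of the dualizing sheaf of $\Sigma_\lambda$ with the following properties. Its poles are simple, located at the $q_e$ with residue $w(e)$ and above $x=0$ with residue $-2$. Its periods around the necks are those of the forms $d\log(F_v/x^2)$.

On the sheet $v$ and the adjacent necks, put $G_v=x^2\exp\int\eta_\lambda$, normalized to agree with $\prod_e(x-\xi_e)^{\pm w(e)}$ at a fixed base point. Then $G_v$ depends holomorphically on $\lambda$, and equals this product when all $\tau$ vanish. On the neck of an edge $e$ of weight $w$, and on that of a floor $v$, one has respectively
$$G_{v^+}=z^wA_e^+,\quad G_{v^-}=(z')^{-w}A_e^-,\qquad\text{and}\qquad G_v=x^2z^{-2}A_v.$$
The $A$'s are invertible holomorphic functions on the total space of the neck, and $A_e^-/A_e^+$ depends only on $\lambda$. The first formula also holds near $q_e$ for an end $e$, with $z=x-\xi_e$.
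\end{lemma}
\begin{proof}
The dualizing sheaf twisted by the poles has no $H^1$, so its sections form a vector bundle over the space of parameters. Their residues and neck periods satisfy one linear relation for each sheet, the residue theorem. At $\lambda_0$ the curve is a union of spheres, so any values satisfying these relations come from a unique section. The same then holds near $\lambda_0$. Our values satisfy the relations, since they are those of $d\log(F_v/x^2)$ on $v$ and of $d\log x^{-2}$ on $v^*$. This gives $\eta_\lambda$, holomorphic in $\lambda$.

The function $G_v$ is single-valued because its domain is planar and all periods there lie in $2\pi i\Z$. On the neck of $e$, Laurent expansion gives
$$\eta_\lambda=w\,\frac{dz}z+\varphi(z,\lambda)\,dz+\psi(z',\lambda)\,dz',\qquad \frac{dz}z=-\frac{dz'}{z'},$$
with $\varphi$ and $\psi$ holomorphic. Integrating from either boundary circle gives the formulas. The neck of $v$ is the same with $w=-2$, and the case of an end is immediate.
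\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
By Lemma \ref{lem:seed}, the theorem follows from the next proposition, applied with $t$ small and rational.

\begin{prop}\label{prop:bij}
The branches are in canonical bijection with the seeds of marked floor diagrams, and each branch is single-valued in $t$. For small $t\ne0$, the map $f_t$ is a birational immersion and each $p_k$ has a single preimage.
\end{prop}
\begin{proof}
\emph{The source.} Take a branch, with the diagram and the profile of Proposition \ref{prop:limit}. The function $x$ is defined on $\Y$ except at the point above $o$ of each floor $v$ of degree $2$. There, $z_0=x/y$ is a coordinate on the fibers, and $z_0'=-u/(xy)$ satisfies
$$1/x=z_0+z'_0,\qquad z_0z'_0=-u/y^2=t^{h_v}\cdot\text{unit}.$$
Blowing up the ideal $(z_0,t^{h_v})$ attaches a sphere $v^*$ to $v$. It makes $x$ a morphism, which is an isomorphism on every component of the special fiber. This cover is unramified away from the nodes. Near a node it has degree $2$, so by Weierstrass preparation it reads $Y^2=(x-\xi)^2-4\tau$, with $1/x$ in place of $x$ at infinity. This is a neck, with $Y=z-z'$. Hence the source of $f_t$ is $\Sigma_\lambda$ for a unique $\lambda=\lambda(t)$ tending to $\lambda_0$.

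The function $u/x^2$ equals $1$ on the line at infinity minus $o$. So $d\log(u/x^2)$ has the poles, residues and neck periods of $\eta_\lambda$, and equals it. Therefore $u=t^{h_v}\gamma_vG_v$ on each sheet $v$, with constants $\gamma_v$ tending to $c_v$.

\emph{The equations.} We now write down the conditions under which such data $(\lambda,\gamma)$ define a plane curve of degree $a$ which avoids $o$ and passes through the $p_k$.

The first condition is that $y/x=x(1-u/x^2)$ has no pole above $x=\infty$, that is, $u/x^2\equiv1$ modulo $1/x$. For a floor of degree $1$ this reads
\begin{equation}\label{eq:1}
\gamma_v\,(G_v/x^2)(\infty)=1.
\end{equation}
For a floor of degree $2$ it reads $z^2\equiv t^{h_v}\gamma_vA_v$. Modulo $1/x$ we have $z^2\equiv-\xi_vz-\tau_v$. By Weierstrass division $A_v\equiv A_{v,0}(\lambda)+A_{v,1}(\lambda)z$, with $A_{v,0}(\lambda_0)\ne0$. The condition is thus
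\begin{equation}\label{eq:2}
\tau_v=-t^{h_v}\gamma_vA_{v,0},\qquad \xi_v=-t^{h_v}\gamma_vA_{v,1}.
\end{equation}

If $v$ carries $k$, passing through $p_k$ means
\begin{equation}\label{eq:3}
\gamma_vG_v(x_k)=u_k.
\end{equation}

Let $e$ be an uncoupled bounded edge of weight $w$, numbered $k$. Write the coordinates in its neck of the preimage of $p_k$ as
$$z_e=t^{(h_k-h_{v^+})/w}\zeta_e,\qquad z'_e=t^{(h_{v^-}-h_k)/w}\zeta'_e.$$
We use $\zeta_e,\zeta'_e$ as unknowns in place of $\xi_e=x_k-z_e-z'_e$ and $\tau_e=z_ez'_e$. The two expressions of $u$ on the neck are proportional. So they agree and take the value $u_kt^{h_k}$ at this point if and only if
\begin{equation}\label{eq:4}
\gamma_{v^+}A^+_e(z_e,z'_e)\,\zeta_e^{\,w}=u_k,\qquad \gamma_{v^-}A^-_e(z_e,z'_e)\,(\zeta'_e)^{-w}=u_k.
\end{equation}
For an uncoupled free end, put $z'_e=0$ and keep only the first equation.

For a coupled bounded edge, write $\tau_e=t^{(h_{v^-}-h_{v^+})/w}\sigma_e$. The two expressions of $u$ agree if and only if
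\begin{equation}\label{eq:5}
\gamma_{v^+}\sigma_e^{\,w}=\gamma_{v^-}A_e^-/A_e^+.
\end{equation}

\emph{Solving.} The unknowns are the $\gamma_v,\xi_v,\tau_v,\zeta_e,\zeta'_e,\sigma_e$, and the $\xi_e$ with $e\in B$. All exponents of $t$ are positive integers, by \eqref{eq:levels} and because $w\le2a\le2N+2$. So the system \eqref{eq:1}--\eqref{eq:5} is holomorphic at $t=0$. There, \eqref{eq:2} says $\xi_v=\tau_v=0$, all $\tau_e$ vanish, and the other equations become those of Definition \ref{def:seed}, with $c_v=\gamma_v$ and $x_e=\xi_e$. By Lemma \ref{lem:seed} and the implicit function theorem, each seed extends to a unique solution, holomorphic in $t$.

The unknowns attached to a branch converge to a seed, by \eqref{eq:4} and \eqref{eq:5}. So a branch is determined by its seed, and there are finitely many branches. Conversely, in the solution extending a seed, no $\tau$ vanishes for $t\ne0$. The functions $t^{h_v}\gamma_vG_v$ glue, and extend to the sheets $v^*$ as $x^2\exp\int\eta_\lambda$. We get a map of degree $a$ from a smooth curve of genus $g$ to the plane, passing through the $p_k$, on which the conic cuts out $\sum w(e)q_e$. Its lift to $\X_n$ lies in $\CC(\x(t))$. The sheets $v$ converge to lines and copies of $E$ of total degree $a$, so this branch has the diagram and the seed we started from.

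\emph{The last assertions.} The map is an immersion, since $x$ is unramified away from the nodes and $\eta_\lambda$ does not vanish near them. Consider the points of abscissa $x_k$ other than the chosen preimage of $p_k$.
\begin{itemize}
\item On a sheet $v^*$, the function $u$ has order $-h_v$ in $t$, by \eqref{eq:2}.
\item At the point $(z'_e,z_e)$ of a neck, it has order $h_{v^+}+h_{v^-}-h_k$. This exceeds $h_k$ because $h_{v^-}\ge3h_k$.
\item On a sheet $v$, its leading term is $t^{h_v}F_v(x_k)$. If $h_v=h_k$, then $k$ forms an uncoupled pair with the number $k'$ of $v$. Lemma \ref{lem:seed} gives $F_v(x_k)/F_v(x_{k'})\ne u_k/u_{k'}$, so $F_v(x_k)\ne u_k$.
\end{itemize}
So $p_k$ has a single preimage, and $f_t$ is birational if $N\ge1$. If $N=0$, then $a=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}
The bijection of Proposition \ref{prop:bij} commutes with conjugation. Real curves therefore correspond to the \emph{real seeds} of real diagrams, meaning the seeds on which $\rho$ acts as complex conjugation. Real free points correspond to real free ends. The real numbered edges are those of $R\sqcup B$. An edge adjacent to a non-real floor has a non-real position, unless it is labelled by a real $b_i$.

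\begin{lemma}\label{lem:realprofile}
Every profile of a real diagram satisfies $F_{\rho v}(\bar x)=\overline{F_v(x)}$. The solutions $x_e$ of \eqref{eq:coupled} are real, and consecutive ones give opposite signs to $c_v$.
\end{lemma}
\begin{proof}
Follow the order used in Lemma \ref{lem:seed}. By induction the positions of the other edges at $v$ are symmetric under conjugation, so the right-hand side of \eqref{eq:coupled} has modulus $1$. Then $x_e$ is equidistant from $x_k$ and $x_{k+1}=\overline{x_k}$, hence real. The two sides of the first identity now have the same divisor and the same normalization.

The condition $F_v(x_k)=u_k$ expresses $c_v$ as a constant times $(x_k-x_e)^{\mp w(e)}$. The argument of this expression is strictly monotone in $x_e\in\R$, and the solutions of \eqref{eq:coupled} are the points where it is real.
\end{proof}

A real seed is thus given by any profile, one of $M$ choices of conjugate roots for the non-real edges, and a real root of each equation attached to a real edge. For a non-real floor $v$, let $\omega_v$ be the total weight of its edges with position in the lower half-plane.

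\begin{lemma}\label{lem:nodes}
For small $t>0$, the solitary nodes of a real curve are as follows.
\begin{enumerate}
\item A real bounded edge $e$ of weight $w$ gives none if $\tau_e<0$, and $w-1$ if $\tau_e>0$. In the latter case, if $w$ is even and $f(\R C)\subset L_\eps\cup\R E$, then $w/2-1$ of them lie in $L_\eps$.
\item A pair $\{v,\rho v\}$ of non-real floors gives $\deg v+j_v$ of them modulo $2$. If $n=2\kappa$, then $\omega_v+\eps\deg v$ of them, modulo $2$, lie in $L_\eps$.
\end{enumerate}
There are no others.
\end{lemma}
\begin{proof}
We look for non-real points of $C$ with real image. Remove from $C$ the necks of the bounded edges. There remains one piece $C_v$ for each floor, which converges in $\Y$ to $v$ minus some discs, and so is embedded in the plane. If $v$ is real, $C_v$ is invariant under conjugation, and therefore contains no such point. Nor does the neck of a non-real edge, on which $x$ is not real.

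On a real neck, $x$ is real at a non-real point only if $z'=\bar z$. This requires $\tau_e>0$ and $z=\sqrt{\tau_e}\,e^{i\phi}$. As $\phi$ goes from $0$ to $\pi$, the argument of $u=\text{const}\cdot z^wA_e^+$ has derivative close to $w$, and $u$ is real at both extremities. So $u$ crosses the real axis transversally $w-1$ times in between, with alternating signs. This proves (1).

Let $v$ be non-real of degree $2$. Put $\Phi=F_v/\prod(x-b_i)$, the product being over the $j_v$ real labels at $v$. The points of $C_v$ with real image in $\X_n$ are those where $x$ and $t^{-h_v}u/\prod(x-b_i)$ are real, and the latter function tends to $\Phi$. By Lemma \ref{lem:seed}, $c_v/\overline{c_v}$ is transcendental over the field generated by the positions. This has two consequences. First, $c_v$ is not real. As it is the limit of $t^{-h_v}u/y^2$ at $o$, there is no real point near $o$. Second, $1$ is not a critical value of $\Phi(x)/\overline{\Phi(\bar x)}$. So the path $\Phi|_\R$, which avoids $0$ and $\infty$, crosses the real axis transversally, and its crossings correspond to the nodes.

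Along $\R$, the argument of $x-x_e$ varies by $\pi$ if $\operatorname{Im}x_e>0$ and by $-\pi$ if $\operatorname{Im}x_e<0$. That of $\Phi$ thus varies by
$$\pi\Big(4-j_v-2\sum_{\operatorname{Im}x_e<0}\pm w(e)\Big).$$
The number of crossings is therefore $j_v$ modulo $2$. If $j_v=0$, each half-axis is crossed $\omega_v$ times modulo $2$.

Let $v$ be non-real of degree $1$, so $F_v=(x-p)(x-q)$, where $p$ is the position of a bounded edge. We have $q\ne\bar p$, since otherwise $\rho v=v$. The line is thus not real, and meets $\R P^2$ transversally at one point. If $q$ is real, this point is the blown-up point $q$. The piece $C_v$ passes through it with non-real tangent, and has no real point in $\X_n$. If $q$ is not real, there is one node. A real value of $(x-p)(x-q)$ at a real $x$ is negative exactly when $p$ and $q$ lie in the same half-plane. So the node is in $L_1$ exactly when $\omega_v$ is even. This remains true if the real point is at infinity, since then $p+q$ is real.
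\end{proof}

\emph{The first formula.} Suppose that a real bounded edge $e$ has even weight. Changing the sign of $\zeta_e$, or of $\sigma_e$ if $e$ is coupled, is an involution of the real seeds which changes the sign of $\tau_e$. By Lemma \ref{lem:nodes} it changes the parity of $m(f)$, so the diagram contributes $0$. If there is no such edge, every real curve has sign $\chi$. An equation of odd degree has one real root. The equation of $e\in R'$ has two if $u_kF_e^+>0$, and none otherwise. So there are $2^{|R'|}\theta M$ real seeds.

\medskip
\emph{The second formula.} Now $n=2\kappa$, and the real $u_k$ have sign $(-1)^\eps$. If $f(\R C)\subset L_\eps\cup\R E$, then $(-1)^\eps F_v\ge0$ on $\R$ for every real floor $v$. This means that $\D$ is $\eps$-sided and that $(-1)^\eps c_v>0$ for these floors. The converse holds too: all real contacts are then even, so $u$ does not change sign along the circle $\R C$.

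In an $\eps$-sided diagram, the condition on $c_v$ is automatic for an uncoupled real floor. For a floor coupled with $e$, it selects $w(e)/2$ solutions of \eqref{eq:coupled}, by Lemma \ref{lem:realprofile}. For the selected profiles, each equation attached to a real edge has two real roots. There are $l(e)$ such equations for $e\in R$ and $l(e)-1$ for $e\in B$. Hence exactly $\Lambda$ real curves have their real part in $L_\eps\cup\R E$. As above, their signs $(-1)^{m(f)}$ cancel if there is a real bounded edge, and all equal $\chi$ otherwise.

\medskip
\emph{The third formula.} Among these $\Lambda$ curves, all combinations of signs of the real $\tau_e$ are equally frequent. By Lemma \ref{lem:nodes}, the sum of their signs $(-1)^{m_\eps(f)}$ is $0$ unless condition (1) of Definition \ref{def:real} holds. In that case it is
\begin{equation}\label{eq:contribution}
\Lambda\prod_{\{v,\rho v\}}(-1)^{\omega_v+\eps\deg v}.
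\end{equation}

Call an edge \emph{switchable} if it has odd weight, is adjacent to exactly one non-real floor $v$, and, in case its label is some $b_i$, no end at $v$ is labelled $\overline{b_i}$. Exchange the labels of such an edge $e$ and of $\rho e$. The result is again a real marking, with the same $\rho$, the same $\Lambda$ and the same switchable edges. The parity of $\omega_v$ changes, so \eqref{eq:contribution} changes sign. Fix the weighted graph, $\rho$, and an order on the edges, and always switch the first switchable edge. This involution cancels all labellings that have a switchable edge. Each marked diagram is represented by the same number of labellings, since it has no automorphism. So only diagrams without switchable edge remain.

Such a diagram satisfies condition (3). At each non-real floor, the edges of odd weight not labelled by a $b_i$ are then even in number, and each joins two non-real floors. They form a forest without leaf, so there are none, and (2) holds. Conversely, a significant diagram has no switchable edge.

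It remains to evaluate \eqref{eq:contribution} for a significant diagram. A non-real floor of degree $1$ has a single edge, of weight $2$, so $\omega_v$ is even. If a non-real floor of degree $2$ has $2j$ ends labelled by the $b_i$, then $\omega_v\equiv j$ modulo $2$. Its divergence gives $2j+2o'_v\equiv0$ modulo $4$, so $\omega_v\equiv o'_v$ modulo $2$. Hence \eqref{eq:contribution} equals $\chi_\eps\Lambda$, and Theorem \ref{thm:R} is proved. \qed

\section{Concluding remarks}\label{sec:end}

\subsection{Comparison with the printed multiplicities}
In the notation of \cite[Definition 3.10]{Br},
$$M\prod_{e\in B\text{ bounded}}w(e)=I^{\beta^\Im}\prod_{e\in E(\D)}w(e).$$
In the exponent $2r_m-r'_m$ of that definition, we read $r_m$ as counting bounded edges and $r'_m$ as counting ends, as the tables of \cite{Br} require. Definition \ref{def:real} then differs from the printed one only at the ends. The factor of a real free end may differ, and condition (2) is not imposed on non-real ends of real floors. In particular the two definitions agree:
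\begin{itemize}
\item for $W$, if all real free ends have weight $1$, or if $s=0$ and they have odd weight;
\item for $W_\eps$, if $\beta^\Re=0$ or $s=0$;
\item for $W_{\eps,\eps}$, if all contact orders are even, and either $s=0$ or all real free ends have weight $2$.
\end{itemize}
These cases include all those used for Del Pezzo surfaces in \cite[Sections 4 and 6]{Br}.

\subsection{Why corrections are needed}
\begin{exa}
The printed formula for $W$ fails for every configuration when $n=0$, $r=0$ and $s=1$. For lines, it says that the line through the conjugate points $p,\bar p$ misses $\R E$. Assume this, send the line to infinity, and take $E$ to be the unit circle. Write $p=[\cos\psi:\sin\psi:0]$ with $\psi\notin\R$. The smooth real conics with a contact of order $4$ are
$$X^2+Y^2-1=c\,(X\cos\phi+Y\sin\phi-1)^2,\qquad c\in\R^*,\ \phi\in\R/2\pi\Z.$$
Such a conic contains $p$ if $c\cos^2(\psi-\phi)=1$. This has a real solution $c$ exactly when $\phi\equiv\operatorname{Re}\psi$ modulo $\pi/2$. So $W=4$, as in Theorem \ref{thm:R}, while the printed multiplicity is $2$.
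\end{exa}

\begin{exa}
The sign condition in $\theta$ cannot be removed by a good choice of stretched configuration, even for $s=0$. Take $n=N=3$, $\kappa=0$ and $\alpha=0$. The printed formula amounts to $\theta=1$ for all diagrams below. For $2[D]$ with two free ends of weight $2$, this forces $u_1,u_2,u_3$ to have the same sign. For $2[D]-[E_i]$ with free ends of weights $1$ and $2$, it then forces $\{x_1,x_2\}$ to separate $x_3$ from $b_i$ in $\R E$. But the only diagram for $3[D]-2[E_1]-[E_2]-[E_3]$ with a free end of weight $2$ has a floor with
$$F_v=c_v\,\frac{(x-x_1)^2(x-b_1)(x-b_2)(x-b_3)}{x-x_3},\qquad F_v(x_2)=u_2.$$
This function has opposite signs near $x_1$ and $x_2$, so $\theta=0$.
\end{exa}

\begin{exa}
No fixed $\x^\circ$ works for all generic $\x_E$, so the bound on $t$ must depend on $\x_E$. Take $n=s=0$, and conics with two fixed and two free contacts, all simple and real. The formula gives $1$. The conics through three generic real points map $E$ birationally onto a plane quartic, and become its line sections. If the formula holds for one $\x_E$, some real section consists of four real points. Other real sections contain non-real points. A generic path between the two meets an open set of sections with exactly two real points. Taking these two points as $\x_E$ gives $W=0$.
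\end{exa}

\subsection{Nodal sources}\label{sec:nodal}
Consider a stable map of arithmetic genus $g$ satisfying the conditions of Section \ref{sec:enum} for a generic $\x$. A non-contracted component of degree $a'\ge1$ and geometric genus $g'$, with $k'$ free points, contains at most $a'-1+g'+k'$ points of $\x^\circ$, by the finiteness in Theorem \ref{thm:C}. A cover of some $E_i$ obeys the same bound, since it has $k'\ge1$ and contains no point of $\x^\circ$. These bounds add up to less than $N$ unless there is a single non-contracted component and it has geometric genus $g$. The source is then smooth.

\end{document}
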